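\documentclass{article}
\usepackage[totalwidth=469pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Wr}{Wr}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\i{{\rm i}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Hk{\mathcal{H}}
\def\T{T_{m,n}^{(\mu)}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}
\title{Poles of Rational Solutions of the Fifth Painlev\'e Equation.\\ Root Blocks, Hooks and Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
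The poles and zeros of one class of rational solutions of the fifth Painlev\'e equation are roots of the generalised Laguerre polynomials $\T(z)$. For all $m$ and $n$, we label these roots by the boxes of a rectangular Young diagram, and show that the diagram determines when each root visits the origin, its directions of arrival and departure, and the half-plane in which it travels. This proves the conjecture of Clarkson and Dunning on the angles of coalescing roots, and an exact form of their conjecture on root blocks. The monodromy in $\mu$ rotates the hooks of the diagram. From it we obtain the Galois group over $\mathbb C(\mu)$ and the genus of the zero curve, and we show that for $m+n\ge5$ only finitely many $\mu$ in any number field give a reducible polynomial. For the Wronskian Laguerre polynomial of an arbitrary partition, we show that coalescing roots form regular polygons with explicit radii, and that the polynomial is irreducible as a function of the variable and the parameter.
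\end{abstract}

\noindent\textbf{Keywords}: Painlev\'e equation, rational solutions, Laguerre polynomials, partition, order star, monodromy.

\section{Introduction}
Consider the fifth Painlev\'e equation in the normalisation
\begin{equation}\label{eq:pv}
w''=\left(\frac1{2w}+\frac1{w-1}\right)(w')^2-\frac{w'}{z}+\frac{(w-1)^2(\alpha w^2+\beta)}{z^2w}+\frac{\gamma w}{z}-\frac{w(w+1)}{2(w-1)}.
\end{equation}
Kitaev, Law and McLeod \cite{KLM} found the parameters for which it has a rational solution. Clarkson and Dunning \cite{CD} expressed one of the two classes of such solutions through the \emph{generalised Laguerre polynomials}
\begin{equation}\label{eq:T}
\T(z)=\det\left[\frac{\d^{j+k}}{\d z^{j+k}}L_{m+n}^{(\mu+1)}(z)\right]_{j,k=0}^{n-1},\qquad m\ge0,\quad n\ge1,
\end{equation}
which have degree $(m+1)n$. They showed that $w=T_{m-1,n}^{(\mu)}T_{m-1,n+1}^{(\mu)}\big/\big(\T T_{m-2,n+1}^{(\mu)}\big)$ solves \eqref{eq:pv} with $\alpha=\frac12m^2$, $\beta=-\frac12(m+2n+1+\mu)^2$ and $\gamma=\mu$.

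Clarkson and Dunning also computed the multiplicity of the root at the origin for $\mu=-n-1,\dots,-2n-m$. From numerical plots they conjectured that between these values the roots form rectangular, trapezoidal and triangular blocks of specified sizes \cite[Conjecture 8.4]{CD}. They conjectured further that the roots enter and leave the origin in the directions of roots of $\pm1$ whose orders are hook lengths \cite[Conjectures 8.7 and 8.12]{CD}.

Subsequently Balogoun and Bertola \cite{BB} found the region which the roots fill as $n\to\infty$, and their approximate positions in it, when $m-n$ and $\mu+2n\notin\mathbb Z$ are fixed. Masoero and Ruzza \cite{MRu} characterised the parameters at which a Laguerre Wronskian labelled by two partitions vanishes at the origin. For a single Laguerre polynomial, which is the case $n=1$, Hajir and Wong \cite{HW} studied the branching of the roots in the parameter and proved finiteness theorems for exceptional specialisations. Here we follow every individual root of \eqref{eq:T} through all real $\mu$, for every $m$ and $n$.

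Our tool is the order star of a Pad\'e approximant, a notion due to Wanner, Hairer and N{\o}rsett \cite{WHN}. We encode it by a plane tree, which is a special case of the decorated trees used by Gendron and Tahar \cite{GT} for differentials with one zero and their degenerations. Pad\'e approximation was applied to the Painlev\'e equations by Yamada \cite{Y}. The idea of classifying the roots of a Painlev\'e polynomial by planar combinatorial objects appears in the work of Masoero and Roffelsen \cite{MRo} on the generalised Hermite polynomials.

Notation for partitions is fixed in \S\ref{sec:parts}. In \S\ref{sec:wr} we treat an arbitrary partition, finding the polygons formed by coalescing roots (Theorem \ref{thm:polygons}) and proving irreducibility (Theorem \ref{thm:irred}). In \S\ref{sec:stars} we assign a box to each non-zero root of \eqref{eq:T}. The main result, Theorem \ref{thm:main}, is in \S\ref{sec:roots}, where the block and angle conjectures are deduced from it. The blocks are described only visually in \cite{CD}, and Remark \ref{rem:scope} states the sense in which we establish them. Finally, in \S\ref{sec:mono} we find the monodromy group and the genus, and give applications to number fields.

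\section{Partitions}\label{sec:parts}
We identify a partition $\la=(\la_1,\dots,\la_\ell)$ of $N\geq1$ with its Young diagram, and write $(i,j)$ for the box in row $i$ and column $j$. The number of standard tableaux of shape $\la/\nu$ is
\begin{equation}\label{eq:aitken}
F_{\la/\nu}=(|\la|-|\nu|)!\,\det\left[\frac1{(\la_k-\nu_l-k+l)!}\right]_{k,l=1}^{\ell},
\end{equation}
which is positive if $\nu\subseteq\la$ and zero otherwise \cite{St}. We put $F_\la=F_{\la/\emptyset}$.

\begin{definition}
The \emph{diagonal} $c$ consists of the boxes with $i-j=c$, and $c$ is \emph{critical} if this diagonal is non-empty. The \emph{hook} of $(i,j)$ is the sequence of $h=i+j-1$ boxes
\[
\Hk(i,j)=\big((1,j),(2,j),\dots,(i,j),(i,j-1),\dots,(i,1)\big).
\]
\end{definition}

These hooks point upwards and to the left. For a rectangle they become the usual hooks after a half-turn of the diagram. The hooks of the boxes on one diagonal are disjoint, have distinct lengths, and fill the rectangle whose corner is the last box of that diagonal. In particular, if $\la=(M^n)$ then
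\begin{equation}\label{eq:inhook}
(i,j)\text{ lies in a hook of the diagonal }c\quad\Longleftrightarrow\quad i-M\le c\le n-j.
\end{equation}

\begin{definition}\label{def:cut}
For $\la=(M^n)$ and $b\in\mathbb R$, the \emph{columns} and \emph{rows at level $b$} are
\[
C_j(b)=\{(i,j)\in\la:\ i-j<b\},\qquad R_i(b)=\{(i,j)\in\la:\ i-j>b\},
\]
with $j$ and $i$ fixed, respectively. A column is \emph{full} if it has $n$ boxes, and a row if it has $M$ boxes.
\end{definition}

If $b$ is not critical then these columns and rows partition $\la$.

\section{Wronskian Laguerre polynomials}\label{sec:wr}
\begin{definition}
For a partition $\la$ of $N$ with $\ell$ parts, let $e_k=\la_k+\ell-k$ and, following \cite{BK},
\[
\Omega_\la^{(\alpha)}(z)=\Wr\big(L_{e_1}^{(\alpha)}(z),\dots,L_{e_\ell}^{(\alpha)}(z)\big).
\]
We use the parameter $b=\alpha+\ell$.
\end{definition}

The following expansion has the form proposed in \cite[Conjecture 8.8]{CD}. It is a direct calculation, which we include for completeness; some of the coefficients are also given in \cite{MRu}.

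\begin{lemma}\label{lem:coeff}
With $B_\nu=F_\nu F_{\la/\nu}/\big(|\nu|!\,(N-|\nu|)!\big)$,
\begin{equation}\label{eq:coeff}
\Omega_\la^{(\alpha)}(z)=\sum_{\nu\subseteq\la}B_\nu\,(-z)^{|\nu|}\prod_{(i,j)\in\la/\nu}(b-i+j).
\end{equation}
The homogeneous part of highest degree in $(z,b)$ is $F_\la(b-z)^N/N!$.
\end{lemma}
\begin{proof}
Insert
\[
L_e^{(\alpha)}(z)=\sum_{k}\frac{\Gamma(\alpha+e+1)}{\Gamma(\alpha+k+1)\,(e-k)!}\,\frac{(-z)^k}{k!}
\]
and apply the Cauchy--Binet formula. The sum runs over $k_1>\dots>k_\ell\ge0$, and we write $k_l=\nu_l+\ell-l$. By \eqref{eq:aitken}, the Wronskian of the functions $(-z)^{k_l}/k_l!$ is $F_\nu(-z)^{|\nu|}/|\nu|!$, and the minor which multiplies it is
\[
\frac{F_{\la/\nu}}{(N-|\nu|)!}\prod_{i=1}^\ell\frac{\Gamma(\alpha+e_i+1)}{\Gamma(\alpha+k_i+1)}=\frac{F_{\la/\nu}}{(N-|\nu|)!}\prod_{(i,j)\in\la/\nu}(b-i+j).
\]
The last assertion follows from $\sum_{|\nu|=k}F_\nu F_{\la/\nu}=F_\la$.
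\end{proof}

\begin{theorem}\label{thm:polygons}
For small $z$ there is a factorisation
\[
\Omega_\la^{(\alpha)}(z)=\frac{F_\la}{N!}\prod_{(i,j)\in\la}\big(b-b_{ij}(z)\big),
\]
in which the functions $b_{ij}$ are holomorphic and, with $h=i+j-1$,
\begin{equation}\label{eq:branch}
b_{ij}(z)=i-j+\frac{(-1)^{i-1}}{\kappa_{ij}}\,z^{h}+\O(z^{h+1}),\qquad
\kappa_{ij}=(i-1)!\,(j-1)!\,\frac{B_{((j-1)^{i-1})}}{B_{(j^i)}}>0 .
\end{equation}
Thus, as $b\to c$, the roots which tend to the origin form asymptotically one regular $h$-gon of radius $(\kappa_{ij}|b-c|)^{1/h}$ for each box $(i,j)$ on the diagonal $c$.
\end{theorem}
\begin{proof}
Let the diagonal $c$ have $d$ boxes, with hook lengths $h_1<\dots<h_d$. Let $\rho_k$ be the rectangle whose corner is the $k$th of them, and let $\rho_0=\emptyset$, so that $\rho_k/\rho_{k-1}$ is the $k$th hook. The smallest partition containing exactly $k$ boxes of the diagonal is $\rho_k$. Grouping the terms of \eqref{eq:coeff} by this number gives
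\[
\Omega_\la^{(\alpha)}(z)=\sum_{k=0}^dA_k\,(b-c)^{d-k}z^{|\rho_k|}\big(1+\O(|z|+|b-c|)\big),\qquad
A_k=(-1)^{|\rho_k|}B_{\rho_k}\prod_{\substack{(i,j)\in\la/\rho_k\\ i-j\neq c}}(c-i+j)\ne0 .
\]
Put $b-c=z^{h_k}\eta$. The power of $z$ in term $l$ exceeds that in term $l-1$ by $h_l-h_k$, so it is least exactly for $l=k-1$ and $l=k$. Dividing by this power leaves $\eta^{d-k}(A_{k-1}\eta+A_k)+\O(z)$. The implicit function theorem gives a holomorphic root $\eta(z)$ with $\eta(0)=-A_k/A_{k-1}$.

If the $k$th box is $(i,j)$, then the other boxes of its hook contribute $(-1)^{j-1}(i-1)!\,(j-1)!$ to $A_{k-1}/A_k$. Hence $-A_{k-1}/A_k=(-1)^{i-1}\kappa_{ij}$. We have found $N$ distinct roots in $b$, and by Lemma \ref{lem:coeff} there are no others.
\end{proof}

We call the curve $b=b_{ij}(z)$ the \emph{branch} of the box $(i,j)$.

\begin{theorem}\label{thm:irred}
For every non-empty partition $\la$, the polynomial $\Omega_\la^{(\alpha)}(z)$ is irreducible in $\mathbb C[z,\alpha]$.
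\end{theorem}
\begin{proof}
By Lemma \ref{lem:coeff}, a factor of total degree $k\ge1$ has highest part proportional to $(b-z)^k$. The sum of its roots in $b$ is therefore $kz$ plus a constant. These roots are among the $b_{ij}(z)$, and only $b_{11}$ has a non-zero derivative at $z=0$. So every non-constant factor has the root $b_{11}$. As this root is simple, there is no proper factorisation.
\end{proof}

\section{Generalised Laguerre polynomials and order stars}\label{sec:stars}
For the rest of the paper we put
\begin{equation}\label{eq:notation}
M=m+1,\quad \la=(M^n),\quad N=Mn,\quad K=M+n,\quad b=\mu+2n,\quad a=b+M-n.
\end{equation}
Then $\T=\pm\Omega_\la^{(\mu+n)}$ by \cite[\S3]{CD}. The critical values are $b=1-M,\dots,n-1$, and by \eqref{eq:coeff} these are the only values at which $\T(0)=0$.

\subsection{Pad\'e approximants}
\begin{lemma}\label{lem:pade}
Let $b\in\mathbb C$, and let $z\ne0$ be a root of $\T$.
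\begin{enumerate}[(i)]
\item There are unique polynomials $P$, $Q$ of degrees at most $m$, $n-1$, with $P(0)=Q(0)=1$, such that
\[
f(x)=\e^x(1-x/z)^a\,Q(x)/P(x)=1+\O(x^K).
\]
\item The point $z$ and the zeros of $Q$ and $P$ are $K-1$ distinct points $x_k$, and
\begin{equation}\label{eq:omega}
\omega=\frac{\d f}{f}=\Big(1+\sum_{k=1}^{K-1}\frac{r_k}{x-x_k}\Big)\d x=\frac{x^{K-1}\,\d x}{\prod_k(x-x_k)}.
\end{equation}
The residues are $a\neq0$ at $z$, $1$ at the $n-1$ zeros of $Q$, and $-1$ at the $m$ zeros of $P$. Their sum is $b$.
\item The root $z$ is simple, and the $x_k$ are bounded when $b$ is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g(t)=(1+t)^a\e^{-zt}=\sum p_kt^k$, with $p_k=0$ for $k<0$. Then $p_k=L_k^{(a-k)}(z)$ and $\d p_k/\d z=-p_{k-1}$. So \eqref{eq:T} gives $\T=\det\mathbf H$, where $\mathbf H=[p_{K-1-j-k}]_{j,k=0}^{n-1}$. A vector $\mathbf q$ lies in the kernel of $\mathbf H$ precisely when the coefficients of $t^M,\dots,t^{K-1}$ in $g(t)\sum q_kt^k$ vanish. With $t=-x/z$, each non-zero kernel vector thus gives $P$ and $Q$ with $gQ-P=\O(x^K)$.

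The polynomials $P$ and $Q$ vanish to the same order $l$ at $0$, and $f=1+\O(x^{K-l})$. The rational function $f'/f$ tends to $1$ at infinity and has at most $K-1-2l$ poles, all simple. It also has a zero of order at least $K-1-l$. Hence $l=0$ and there are exactly $K-1$ poles. This proves (ii), and shows that $P$ and $Q$ have full degree. Every non-zero kernel vector has $q_0\ne0$, so the kernel is one-dimensional and (i) follows.

Since $\mathbf H$ is symmetric of corank one, $\d\T/\d z$ is a non-zero multiple of $\mathbf q^{\rm T}\mathbf H'\mathbf q$. Entry $j$ of $-\mathbf H'\mathbf q$ is the coefficient of $t^{K-2-j}$ in $gQ$. It vanishes for $j<n-1$, and for $j=n-1$ it is the coefficient of $t^m$ in $P$. As $P$ and $Q$ have full degree, $\mathbf q^{\rm T}\mathbf H'\mathbf q\ne0$.

Finally, suppose that $R=\max|x_k|\to\infty$ with $b$ bounded. Comparing the two expressions in \eqref{eq:omega} on $|x|=2R$ shows that the polynomial $\prod_k(1-x_ky/R)$ tends to $1$ on $|y|=\frac12$, and so coefficientwise. This is impossible, because it has a zero on $|y|=1$.
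\end{proof}

\subsection{The box of a root}
Let $\omega$ be any differential given by both expressions in \eqref{eq:omega}, with $K\ge1$, distinct non-zero poles and real residues. Then $U(x)=\Re\int_0^x\omega$ is single-valued. We call $\Gamma=\{U=0\}$ the \emph{order star}, and the components of its complement \emph{faces}. Lengths are measured in the flat metric $|\omega|$, and the \emph{weight} of a loop is its length divided by $2\pi$. The next lemma is a case of the correspondence in \cite[\S3]{GT}.

\begin{lemma}\label{lem:star}
\begin{enumerate}[(i)]
\item The order star consists of $K-1$ loops based at $0$ and two arcs from $0$ to infinity, in the directions $\pm\i$. Each bounded face contains one pole. The two unbounded faces $\F_\pm$, on which $\pm U>0$, contain none.
\item Each of $\F_\pm$ is isometric to a half-plane. A face with residue $r$, punctured at its pole, is a half-infinite cylinder on which $rU<0$, and its bounding loops have total weight $|r|$.
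\item The residues enclosed by a loop of weight $w$ have sum $w$ or $-w$, according as $U<0$ or $U>0$ just inside the loop.
\item The cyclic arrangement of the loops and arcs at $0$, with the weights and the signs of the faces, determines $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The only critical point of $U$ is $0$, where $2K$ arcs of $\Gamma$ meet. Since $\omega/\d x\to1$, there are just two arcs outside a large disc, and they have the stated directions. So $\Gamma\cup\{\infty\}$ consists of $K$ loops at $0$ and $l\geq0$ further closed curves, and it has $K+1+l$ faces. Two faces are unbounded, and each of the others contains a pole by the maximum principle. There are $K-1$ poles, so $l=0$ and (i) follows.

The faces are simply connected. On a bounded face $-U/r$ is the Green function, so $\exp(r^{-1}\!\int\omega)$ maps the face conformally onto the unit disc. On $\F_\pm$ the positive harmonic function $\pm U$ vanishes on the boundary except at one point. It is therefore a multiple of the Poisson kernel, and $\int\omega$ maps $\F_\pm$ conformally onto a half-plane. This gives (ii), and (iii) is the residue theorem.

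If two differentials have the same data, then the isometries between corresponding faces glue to a conformal automorphism of $\mathbb C$. It fixes $0$ and carries one differential to the other. Both behave as $\d x$ at infinity, so it is the identity.
\end{proof}

Now let $b$ be real, and let $\omega$ come from a root $z\ne0$. A \emph{leaf} is a bounded face which has a single bounding loop and does not contain $z$.

A loop which does not enclose $z$ has positive integer weight, by Lemma \ref{lem:star}(iii). The face just inside it has residue $\pm1$, so the weight is $1$ and this face is a leaf. The face just outside it, if bounded, has total weight greater than $1$, and so contains $z$. The order star therefore has the following shape.
\begin{quote}
($*$) There is a nested chain of loops around $z$. Every other loop bounds a leaf adjacent to $\F_+$, to $\F_-$, or to the face of $z$.
\end{quote}
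We call the outermost loop of the chain the \emph{principal loop}. Adjacent faces have opposite signs, so the leaves adjacent to $\F_+$ contain zeros of $Q$ and those adjacent to $\F_-$ contain zeros of $P$.

\begin{definition}\label{def:box}
Let $i-1$ and $j-1$ be the numbers of leaves adjacent to $\F_+$ and $\F_-$. Number the loops bordering each of $\F_\pm$ anticlockwise about $0$, from one unbounded arc to the other.
\begin{enumerate}[(i)]
\item If the principal loop is the $p$th of the $i$ loops bordering $\F_+$, then $z$ is a \emph{column root} with box $(p,j)$.
\item If it is the $p$th of the $j$ loops bordering $\F_-$, then $z$ is a \emph{row root} with box $(i,j+1-p)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:box}
Let $b$ be real.
\begin{enumerate}[(i)]
\item A column root has $i=|C_j(b)|$, and a row root has $j=|R_i(b)|$.
\item Distinct non-zero roots have distinct boxes. For non-critical $b$ this gives a bijection between roots and boxes.
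\item The data in Definition \ref{def:box} are constant along any continuous family of non-zero roots with real $b$.
\item Complex conjugation reverses the order of the boxes in each $C_j(b)$ and each $R_i(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a column root, summing the residues shows that the principal loop has weight $w=b-i+j$, so $i-j<b$. Suppose that $i<n$, so that this loop encloses a zero of $Q$. The face just inside it cannot contain $z$, since then $a>0$ and every other pole inside the loop would be a zero of $P$. This face thus has residue $1$ and two bounding loops, whence $w<1$ and $i+1-j>b$. Therefore $i=|C_j(b)|$. For a row root the weight is $i-j-b$, and the same argument applies when $j<M$. This proves (i).

Columns and rows are disjoint, so by (i) the box determines the type of the root and the numbers $i$, $j$, $p$. Inside the principal loop lie $z$, $n-i$ zeros of $Q$ and $M-j$ zeros of $P$. The residues along the chain alternate in sign, beginning with a known sign and ending with $a$. The leaves adjacent to the face of $z$ have residues of sign opposite to $a$, so all the enclosed poles with the sign of $a$ belong to the chain. This fixes the length of the chain and the number of those leaves, and Lemma \ref{lem:star}(iii) then fixes the weights. By Lemma \ref{lem:star}(iv), the box determines $\omega$ and its pole $z$. For non-critical $b$ there are $N$ distinct non-zero roots, which proves (ii).

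Along a continuous family the poles move continuously and remain distinct and non-zero, so $\Gamma$ moves by an isotopy. This gives (iii). The order star of $\bar z$ is the mirror image of that of $z$, which gives (iv).
\end{proof}

\subsection{Limits at critical values}
We now match the boxes with the vertices of the polygons in Theorem \ref{thm:polygons}.

\begin{lemma}\label{lem:limit}
Let $s$ be the $q$th box of $\Hk(i,j)$, and put $c=i-j$ and $h=i+j-1$. As $b\to c$ through real values on one side of $c$, the root $z$ with box $s$ tends to $0$ on the branch of $(i,j)$, and $\arg z\to k\pi/h$, where
\begin{equation}\label{eq:k}
k=2q-i-1\quad\text{if }b>c,\qquad k=2q-i\quad\text{if }b<c.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ep=|b-c|<\frac12$.

\emph{Step 1: a small loop.} For $b>c$ the hook is the union of $C_j(b)$ and $R_i(b)$, which have $i$ and $j-1$ boxes. For $b<c$ they have $i-1$ and $j$ boxes. We use the weights found in the proof of Lemma \ref{lem:box}(i). For a column root with $b>c$, or a row root with $b<c$, the principal loop has weight $\ep$, and we call it $\gamma$. In the other two cases it has weight $1-\ep$. The next loop of the chain then has weight $\ep$, and we call that loop $\gamma$.

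In all four cases there are $h-1$ poles and $h-1$ loops outside $\gamma$. Of these \emph{outer loops}, $i-1$ border $\F_+$ and $j-1$ border $\F_-$, and each has length greater than $\pi$. Together with the unbounded arcs, they divide a neighbourhood of $0$ into $2h$ sectors. Number these anticlockwise modulo $2h$, so that those on the $\F_+$ side of the unbounded arcs are $1-i,\dots,i-1$. By Definition \ref{def:box}, $\gamma$ lies in the following sector:
\[
\begin{array}{c|c|c}
&\text{column root}&\text{row root}\\\hline
b>c&2p-i-1,\quad p=q&i+2p-1,\quad p=q-i\\
b<c&2p-i,\quad p=q&i+2p-2,\quad p=q-i+1
\end{array}
\]
In each case this is the number $k$ in \eqref{eq:k}.

The poles are bounded by some $R$, so $|\omega/\d x|\ge\big(|x|/(|x|+R)\big)^{K-1}$. The loop $\gamma$ passes through $0$ and has length $2\pi\ep$. Hence the closed region $\Delta$ which it bounds shrinks to $0$, and in particular $z\to0$.

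\emph{Step 2: the outer limit.} Pass to a sequence along which the poles converge. Away from their limits, $\omega$ tends to a differential $\omega_0$. The two expressions in \eqref{eq:omega} show that $\omega_0$ is regular at $0$, and that the non-zero limits are distinct and keep their residues $\pm1$. Let there be $h'-1$ of them, so that $h'\le h$. Lemma \ref{lem:star} applies to $\omega_0$ with $K=h'$, and all its bounded faces are leaves, by the argument for ($*$). Denote its order star by $\Gamma_0=\{U_0=0\}$.

We have $U\to U_0$ up to additive constants. These constants tend to $0$, because $U$ vanishes somewhere on every circle about the origin and $U_0(0)=0$.

Fix a small $\delta>0$. Then $\Gamma_0$ crosses $|x|=\delta$ transversally, and outside this circle it consists of two unbounded arcs and $h'-1$ bounded arcs. For small $\ep$, the part of $\Gamma$ outside the circle is a small deformation of these arcs. We may assume that the circle has length less than $\frac1{10}$ in the metric $|\omega|$.

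An arc of $\partial\F_\pm$ inside the circle also has length less than $\frac1{10}$. Indeed, the parallel rays perpendicular to it in the half-plane $\F_\pm$ run to infinity, and so all of them cross the circle. Every outer loop therefore leaves the disc, which gives $h-1\le h'-1$. Thus $h'=h$, and each outer loop leaves the disc exactly once. The $2h$ sectors consequently extend to the circle, where they converge to the sectors of $\Gamma_0$.

Now $\omega_0=\d\log(\e^xQ_0/P_0)$, where $P_0/Q_0$ is the Pad\'e approximant to $\e^x$ of degrees $j-1$ and $i-1$. This approximant is unique, so it is real and does not depend on the sequence. Conjugation exchanges the unbounded arcs of $\Gamma_0$, which therefore meet the real axis only at $0$. So the positive axis lies on the $\F_+$ side and bisects the $2i-1$ sectors there. It follows that sector $k$ of $\Gamma_0$ is tangent at $0$ to the wedge
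\begin{equation}\label{eq:wedge}
|\arg x-k\pi/h|\le\pi/(2h).
\end{equation}

\emph{Step 3: the direction of $z$.} Let $W$ consist of $\Delta$ and all points at flat distance less than $1$ from $\gamma$. Outside $\Delta$ it has one piece in each sector. In sector $k$ this is the $1$-neighbourhood of a boundary segment of length $2\pi\ep$ in a half-plane, and in each other sector it is a half-disc of radius $1$. The pieces do not overlap, since the outer loops are longer than $2$, so $W$ is simply connected. The circle $|x|=\delta$ is within distance $\frac15$ of $0$, and hence $W$ contains the disc $|x|\le\delta$.

Reverse the cyclic order of the arcs at $0$ so as to exchange the two ends of $\gamma$. By ($*$), this maps each loop of the chain in $\Delta$ to itself, and permutes the leaves in $\Delta$, which all have weight $1$. It therefore extends, face by face, to an anticonformal isometric involution $\iota$ of $W$ which fixes $0$ and $z$. Outside $\Delta$, the fixed points of $\iota$ are the midlines of the pieces in sectors $k$ and $k+h$.

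Let $\chi$ map $W$ conformally onto the unit disc, with $\chi(0)=0$ and $\chi(z)>0$. Then $\chi$ transforms $\iota$ into complex conjugation. The midline in sector $k+h$ joins $0$ to $\partial W$ and avoids $z$, so it is $\chi^{-1}((-1,0))$. The curve $\chi^{-1}((0,1))$ thus starts in $\Delta$, and it meets no outer loop or unbounded arc. Fix $0<\delta'<\delta/2$. For small $\ep$, this curve first reaches $|x|=\delta'$ at a point $x_*$ of sector $k$.

Since $\chi$ is univalent on $|x|<\delta$, Koebe's distortion theorem gives $\chi(x)=\chi'(0)\,x\,(1+\O(|x|/\delta))$ for $|x|\le\delta/2$, with an absolute constant. Both $\chi(z)$ and $\chi(x_*)$ are positive, so $\arg z-\arg x_*=\O(\delta'/\delta)$. Let $\ep\to0$, using Step 2 on the circle $|x|=\delta'$, and then let $\delta'\to0$. We find that every limiting direction of $z$ lies in the wedge \eqref{eq:wedge}.

\emph{Step 4: the branch.} On each branch in Theorem \ref{thm:polygons}, the coefficients of $\prod_l(x-x_l)$ are bounded holomorphic functions of small $z\ne0$, by Lemma \ref{lem:pade}. They therefore have limits at $z=0$, so the number of poles with non-zero limit depends only on the branch. By Step 2 this number is $h-1$, and it identifies the hook.

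By Step 1 and a count of roots, the hooks of the diagonal $c$ account for all the roots which tend to $0$. So the roots on each branch belong to a single hook. The sizes of the polygons and the lengths of the hooks are the same distinct integers. Working down from the largest, we see that the branch of $(i,j)$ carries exactly the roots of $\Hk(i,j)$.

By \eqref{eq:branch}, $\arg z$ now tends to a multiple of $\pi/h$. The only such multiple in \eqref{eq:wedge} is $k\pi/h$.
\end{proof}

\section{Root patterns and partitions}\label{sec:roots}
\subsection{The paths of the roots}
\begin{theorem}\label{thm:main}
Let $m\ge0$ and $n\ge1$, with the notation \eqref{eq:notation}. The roots of $\T$, counted with multiplicity, are given by functions $z_s(b)$, one for each box $s\in(M^n)$, which are holomorphic for $\Im b>0$ and continuous for $\Im b\ge0$. They have the following properties.
\begin{enumerate}[(i)]
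\item The root $z_{(i,j)}(b)$ vanishes if and only if $b$ is an integer with $i-M\le b\le n-j$. The non-zero roots are simple.
\item Let $s$ be the $q$th box of $\Hk(i,j)$, and put $c=i-j$ and $h=i+j-1$. As $b\to c$ with $0\le\arg(b-c)\le\pi$,
\begin{equation}\label{eq:main}
z_s(b)=\e^{\pi\i(2q-i-1)/h}\,\big(\kappa_{ij}(b-c)\big)^{1/h}\big(1+\O(|b-c|^{1/h})\big).
\end{equation}
\item Let $b$ be real and non-critical. Read each column $C_j(b)$ from the top and each row $R_i(b)$ from the left. Then complex conjugation reverses the order of its roots. The roots in its first half have $\Im z<0$, and those in its second half have $\Im z>0$. The middle root, if there is one, is positive for a column and negative for a row.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:pade} the roots are simple for non-critical $b$. They therefore form $N$ holomorphic functions on the upper half-plane, which extend continuously to the real axis. On each real interval free of critical values, Lemma \ref{lem:box} labels these functions by boxes. We show that the labels agree across a critical value $c$.

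For a function which does not vanish at $c$, this is Lemma \ref{lem:box}(iii). Otherwise its label $s$ for $b>c$ is the $q$th box of a hook $\Hk(i,j)$ of the diagonal $c$. Lemma \ref{lem:limit} and \eqref{eq:branch} then give \eqref{eq:main}. On passing above $c$, its limiting argument increases by $\pi/h$ and becomes $(2q-i)\pi/h$. By Lemma \ref{lem:limit}, the only root on this branch with this limiting argument for $b<c$ is the one labelled $s$. So the labels agree and (ii) holds. Part (i) follows from \eqref{eq:inhook}.

By Lemma \ref{lem:box}, conjugation reverses each column and row, and so a root is real only if it is a middle root. A column $C_j(b)$ with $i$ boxes is unchanged as $b$ decreases towards $i-j$, and by (i) none of its roots vanishes on the way. The signs in (iii) are therefore constant, and they can be read from \eqref{eq:main} as $b$ approaches $i-j$. For a row $R_i(b)$ with $j$ boxes, let $b$ increase towards $i-j$ instead.
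\end{proof}

\subsection{Root blocks}
\begin{definition}
For real non-critical $b$, the \emph{blocks} E, G, F and D consist of the roots belonging to the full columns, the other columns, the non-full rows and the full rows, respectively.
\end{definition}

\begin{corollary}\label{cor:blocks}
Let $\mu$ be real with $\T(0)\ne0$, and put $k=-n-\lceil\mu\rceil$. Block E consists exactly of the roots which vanish at no larger value of $\mu$, and block D of those which vanish at no smaller value. The roots in G and F vanish at both of the neighbouring integers.

All roots lie in E if $k\le0$, and in D if $k\ge m+n$. For $0<k<m+n$ the blocks are as follows:
\begin{center}\rm
\begin{tabular}{|c|l|l|}\hline
Block&Shape&Contents\\\hline
E&rectangle&$\max(0,m+1-k)$ columns of $n$ roots\\
G&trapezoid or triangle&one column of each size from $\max(1,n-k)$ to $\min(n-1,m+n-k)$\\
F&trapezoid or triangle&one row of each size from $\max(1,k-n+1)$ to $\min(k,m)$\\
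D&rectangle&$\max(0,k-m)$ rows of $m+1$ roots\\\hline
\end{tabular}
\end{center}
At $\mu=-n-k$ with $1\le k\le m+n$, the non-zero roots form $m+1-k$ full columns if $k\le m+1$, and $k-m-1$ full rows otherwise.
\end{corollary}
\begin{proof}
The column $C_j(b)$ is full exactly when $b>n-j$, and the row $R_i(b)$ exactly when $b<i-M$. The first and last assertions therefore follow from Theorem \ref{thm:main}(i). For $n-k-1<b<n-k$ we have
\[
|C_j(b)|=\min(n,\,n-k-1+j),\qquad |R_i(b)|=\min(M,\,i-n+k),
\]
with negative values replaced by $0$. This gives the table.
\end{proof}

\begin{remark}\label{rem:scope}
These are the sizes in \cite[Conjecture 8.4]{CD}, together with the boundary cases omitted from the tables there. The characterisation by visits to the origin is the behaviour observed for $T_{5,3}^{(\mu)}$ in \cite[Example 8.3]{CD}.

The plots in \cite{CD} use the variable $\zeta$ with $z=\frac12\zeta^2$. By Theorem \ref{thm:main}(iii), each column then appears twice, symmetric about the real axis, and each row appears twice, symmetric about the imaginary axis. By \eqref{eq:main}, near either end of an interval the columns of G and the rows of F lie asymptotically on concentric arcs, with equal spacing and with the shortest nearest the origin. The conjecture does not quantify how close a block is to a Euclidean rectangle or trapezoid, and we prove no estimate of that kind.
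\end{remark}

\begin{example}
Let $m=5$ and $n=3$. For $-10<\mu<-9$ we have $k=6$. Block E is empty, G has columns of sizes $1$ and $2$, F has rows of sizes $4$ and $5$, and D has one row of size $6$. This agrees with \cite[Table 8.2]{CD}.

As $\mu$ decreases from $-4$ to $-5$, the root $z_{(2,1)}$ leaves the origin as the second vertex of $\Hk(3,1)$ and returns as the second vertex of $\Hk(2,1)$. It therefore leaves at the angle $\frac13\pi$, stays in the upper half-plane, and returns at the angle $\frac12\pi$.
\end{example}

\subsection{Angles of coalescence}
\begin{corollary}\label{cor:angles}
Let $1\le j\le m+n$ and $\mu=-n-j\pm\ep$. As $\ep\to0^+$, the limiting directions of the roots of $\T$ which tend to the origin are the roots, with multiplicity, of
\[
\prod_{k=\max(1,j-m)}^{\min(j,n)}\left(z^{\,n+j+1-2k}\mp(-1)^{n+k}\right).
\]
\end{corollary}
\begin{proof}
The diagonal $n-j$ consists of the boxes $(n+1-k,\,j+1-k)$ with $k$ in the stated range. Now apply \eqref{eq:branch}.
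\end{proof}

\begin{remark}
These are the polynomials of \cite[Conjectures 8.7 and 8.12]{CD}. The text of the former conjecture speaks of a rotation through $\frac12\pi$ between arrival and departure. The rotation of an $h$-gon is in fact through $\pi/h$, as the conjectured polynomials require.
\end{remark}

\section{Monodromy and Galois groups}\label{sec:mono}
\subsection{The group and the genus}
Let $\G$ be the Galois group of $\T$ over $\mathbb C(\mu)$, acting on the boxes through Theorem \ref{thm:main}. It is generated by the permutations $\sigma_c$, with $c$ critical, obtained by approaching $c$ from the upper half-plane and circling it anticlockwise. Let $\sigma_\infty$ be the permutation given by a large circle.

\begin{lemma}\label{lem:mono}
The permutation $\sigma_c$ is the product of the hooks $\Hk(i,j)$ with $i-j=c$, each read as a cycle. The permutation $\sigma_\infty$ is the half-turn $(i,j)\mapsto(n+1-i,M+1-j)$.
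\end{lemma}
\begin{proof}
Circling $c$ replaces $q$ by $q+1$ modulo $h$ in \eqref{eq:main}, and it fixes the roots which do not vanish at $c$. In the lower half-plane the roots are $z_s^*(b)=\overline{z_s(\bar b)}$. By Theorem \ref{thm:main}(iii), $z_{(i,j)}=z^*_{(n+1-i,j)}$ for large positive $b$, and $z_{(i,j)}=z^*_{(i,M+1-j)}$ for large negative $b$. Composing these gives $\sigma_\infty$.
\end{proof}

\begin{theorem}\label{thm:galois}
The group $\G$ is the symmetric group $S_N$, except that it is the alternating group $A_N$ when $m+1=n$ is odd. The curve $\T(z)=0$ in the $(z,\mu)$-plane has geometric genus
\[
g_{m,n}=1+\left\lfloor\tfrac14(m+1)n(m+n-4)\right\rfloor.
\]
\end{theorem}
\begin{proof}
If $M=1$ or $n=1$ then, up to inversion, the $\sigma_c$ are the cycles $(1\,2\,\cdots\,k)$ with $k\le N$. These generate $S_N$.

Let $M,n\ge2$. Join two boxes when they are moved by a common $3$-cycle of $\G$. Then $\G$ permutes the components of the resulting graph and contains the alternating group on each. The cycles $\sigma_{n-1}$ and $\sigma_{1-M}$ are supported on the first column and the first row, which share one box. Their commutator is therefore a $3$-cycle on $(1,1)$, another box of the first column, and another box of the first row. Let $X$ be the component containing these three boxes.

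Each of the two cycles fixes a box of $X$, and so preserves $X$. Hence $X$ contains the first row and the first column. Every $\sigma_c$ sends a box $(i,1)$ to a box $(1,j)$, so it too preserves $X$. Since every hook meets $X$, it follows that $X=\la$ and $\G\supseteq A_N$.

If the diagonal $c$ has $d_c$ boxes, then $\sigma_c$ has sign $(-1)^{cd_c}$. If $n$ or $M$ is even, then $\sigma_{n-1}$ or $\sigma_{1-M}$ is odd. If they are odd and unequal, then one of $d_{\pm1}$ equals $\min(M,n)$, and the corresponding permutation is odd. If $M=n$ is odd, then $cd_c=c(n-|c|)$ is always even. This determines $\G$.

The mean hook length is $K/2$, and $\sigma_\infty$ consists of $\lfloor N/2\rfloor$ transpositions. The Riemann--Hurwitz formula gives
\[
2g_{m,n}-2=-2N+N(\tfrac12K-1)+\lfloor N/2\rfloor,
\]
which is the stated value.
\end{proof}

\subsection{Applications}
For $n=1$, results of the following kind were proved by Hajir and Wong \cite{HW}. We follow their use of Faltings' theorem \cite{Fa} that a curve of genus at least $2$ has finitely many points over a number field. The comparison of genera in part (i) is a standard device, cf.~\cite{Mu}.

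Part (ii) uses the following consequence of a theorem of Burness and Guralnick \cite[Theorem 1]{BG}. Let $N\ge9$, and let $A_N$ or $S_N$ act faithfully and primitively with a point stabiliser which is transitive on $\{1,\dots,N\}$. Then each non-identity element fixes at most half of the points.

\begin{theorem}\label{thm:arith}
Fix $m$, $n$ and a number field $\mathbb K$.
\begin{enumerate}[(i)]
\item If $m+n\ge5$, then $\T$ is irreducible over $\mathbb K$ for all but finitely many $\mu\in\mathbb K$. If $2\le m+n\le4$, then this fails for some $\mathbb K$.
\item If $N\ge9$, then the Galois group of $\T$ over $\mathbb K$ contains $A_N$ for all but finitely many $\mu\in\mathbb K$. If also $cd_c$ is odd for at least five diagonals $c$, then it is $S_N$ for all but finitely many $\mu\in\mathbb K$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $2\le m+n\le4$, then $N\geq2$ and $g_{m,n}\le1$. The curve then has infinitely many points over a suitable number field, and these give linear factors.

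For the other assertions we may enlarge $\mathbb K$, so that the Galois group over $\mathbb K(\mu)$ is $\G$. Let $Z$ be the smooth projective curve of the splitting field. If a non-critical specialisation has Galois group $H\subseteq\G$, then it lifts to a $\mathbb K$-point of $Z/H$. It therefore suffices to show that $Z/H$ has genus at least $2$ for each subgroup $H$ to be excluded.

(i) Here $N\geq5$ and $g_{m,n}\ge2$. The standard representation $V$ of $\G$, of dimension $N-1$, is irreducible. The trivial representation does not occur in $H^1(Z,\mathbb C)$, so taking invariants under the stabiliser of a box shows that $V$ occurs $2g_{m,n}$ times. An intransitive subgroup $H$ fixes a non-zero vector of $V$. Hence $Z/H$ has genus at least $g_{m,n}$.

(ii) Since $N\ge9$ implies $m+n\ge5$, we may assume that $H$ is transitive. Enlarging $H$ does not increase the genus, so let $H$ be maximal among the subgroups not containing $A_N$. Then $H$ is maximal in $\G$, or else $\G=S_N$ and $H$ is maximal in $A_N$. In the second case $\G/H$ consists of two primitive $A_N$-orbits, which odd permutations exchange. In both cases each non-identity element fixes at most half of the $I=[\G:H]$ cosets.

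By Burnside's lemma, an element of order $e$ thus has at most $\frac12I(1+1/e)$ cycles on the cosets. So the genus $g_H$ of $Z/H$ satisfies
\[
2g_H-2\ge\tfrac12I\,(\Sigma-4),\qquad \Sigma=\sum\Big(1-\frac1{\operatorname{ord}\sigma}\Big),
\]
where $\sigma$ runs over $\sigma_\infty$ and the $\sigma_c$. It remains to check that $\Sigma>4$.

If $M=1$ or $n=1$, then $N$ of these permutations are non-trivial, and $\Sigma\ge\frac92$. Otherwise all $K$ of them are non-trivial and at least $K-3$ have order at least $3$. Then $\Sigma\ge\frac23(K-3)+\frac32>4$ for $K\ge7$. The only remaining case is $M=n=3$, where the orders are $3,4,15,4,3,2$ and $\Sigma=\frac{64}{15}$.

Finally, if five of the $\sigma_c$ are odd, then $Z/A_N$ is a double cover of the line with at least six branch points. Its genus is at least $2$, which excludes $H=A_N$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} M. Balogoun and M. Bertola, Rational solutions of Painlev\'e V from Hankel determinants and the asymptotics of their pole locations, \emph{SIGMA} \textbf{21} (2025) 097.
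\bibitem{BK} N. Bonneux and A.B.J. Kuijlaars, Exceptional Laguerre polynomials, \emph{Stud. Appl. Math.} \textbf{141} (2018) 547--595.
\bibitem{BG} T.C. Burness and R.M. Guralnick, Fixed point ratios for finite primitive groups and applications, \emph{Adv. Math.} \textbf{411} (2022) 108778.
\bibitem{CD} P.A. Clarkson and C. Dunning, Rational solutions of the fifth Painlev\'e equation. Generalized Laguerre polynomials, \emph{Stud. Appl. Math.} \textbf{152} (2024) 453--507. Numbering refers to arXiv:2304.01579.
\bibitem{Fa} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \emph{Invent. Math.} \textbf{73} (1983) 349--366.
\bibitem{GT} Q. Gendron and G. Tahar, Isoresidual fibration and resonance arrangements, \emph{Lett. Math. Phys.} \textbf{112} (2022); arXiv:2007.14872.
\bibitem{HW} F. Hajir and S. Wong, Specializations of one-parameter families of polynomials, \emph{Ann. Inst. Fourier} \textbf{56} (2006) 1127--1163.
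\bibitem{KLM} A.V. Kitaev, C.K. Law and J.B. McLeod, Rational solutions of the fifth Painlev\'e equation, \emph{Differential Integral Equations} \textbf{7} (1994) 967--1000.
\bibitem{MRo} D. Masoero and P. Roffelsen, Poles of Painlev\'e IV rationals and their distribution, \emph{SIGMA} \textbf{14} (2018) 002.
\bibitem{MRu} D. Masoero and G. Ruzza, ODE/IM correspondence at the free-fermion point. Laguerre Wronskians, shifted symmetric functions, and quantum KdV, arXiv:2605.24563.
\bibitem{Mu} P. M\"uller, Finiteness results for Hilbert's irreducibility theorem, \emph{Ann. Inst. Fourier} \textbf{52} (2002) 983--1015.
\bibitem{St} R.P. Stanley, \emph{Enumerative Combinatorics}, vol. 2, Cambridge University Press, 1999.
\bibitem{WHN} G. Wanner, E. Hairer and S.P. N{\o}rsett, Order stars and stability theorems, \emph{BIT} \textbf{18} (1978) 475--489.
\bibitem{Y} Y. Yamada, Pad\'e method to Painlev\'e equations, \emph{Funkcial. Ekvac.} \textbf{52} (2009) 83--92.
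\end{thebibliography}
\end{document}
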